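\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Mx}{\mathsf M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Soliton resolution near multi-bubbles]{Soliton resolution near multi-bubbles for the focusing, energy-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{MWX}, the radial solutions of the focusing energy-critical Hartree equation were classified at the energy of the ground state $W$. Here we treat radial solutions of arbitrarily large energy in dimensions $d\ge7$. We show that a bounded solution which stays near sums of well separated ground states splits, continuously in time, into a free wave and finitely many decoupled ground states. The number of bubbles and the size of the free wave are arbitrary. As an application we construct a pure two-bubble solution. Its relative phase rotates forever, and phase-locked two-bubbles with a power law do not exist. The main step is a rigidity theorem: any mass concentrated inside a ground state forces that ground state to radiate.
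\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the radial solutions of
\begin{equation}\label{har}
i\partial_tu+\Delta u+\big(|x|^{-4}*|u|^2\big)u=0,\qquad (t,x)\in\R\times\R^d .
\end{equation}
Each $u_0\in\dot H^1$ launches a unique solution with a maximal forward interval $[0,T_+)$, see \cite{MXZ1}, and the energy
\[
E(u)=\frac12\int|\nabla u|^2dx-\frac14\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^4}\,dxdy
\]
is conserved. It is invariant under $f\mapsto f_{\theta,\lambda}=e^{i\theta}\lambda^{-\frac{d-2}2}f(\cdot/\lambda)$. The ground state
\[
W(x)=c_0(1+|x|^2)^{-\frac{d-2}2},\qquad |x|^{-4}*W^2=d(d-2)(1+|x|^2)^{-2},
\]
is a stationary solution, and the functions $W_{\theta,\lambda}$ are called bubbles. Up to the energy of one bubble, the dynamics is known.

\begin{theorem}[\cite{LMZ,MWX,MXZ2}]
Let $d\ge5$ and let $u$ be radial with $E(u)\le E(W)$. Assume that $\|\nabla u_0\|_2\le\|\nabla W\|_2$ or that $u_0\in L^2$. Then either $T_+<\infty$, or $u$ scatters, or $u(t)$ converges in $\dot H^1$ to a bubble.
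\end{theorem}

At higher energies, the soliton resolution conjecture predicts that a bounded solution splits into a free wave and decoupled solitary waves. We prove this in a fixed neighborhood of all multi-bubble configurations. Put $p=\frac{2d}{d-2}$ and
\[
\cM(\delta)=\Big\{\sum_{j=1}^JW_{\theta_j,\lambda_j}:\ J\ge0,\ \lambda_j\le\delta\lambda_{j+1}\text{ for }j<J\Big\},\qquad
\tau(t)=\begin{cases}t,&T_+=\infty,\\T_+-t,&T_+<\infty.\end{cases}
\]

\begin{theorem}\label{T1}
Let $d\ge7$ and $K>0$. There exists $\delta=\delta(d,K)>0$ with the following property. Let $u$ be a radial solution of \eqref{har} with $\sup_{[0,T_+)}\|\nabla u(t)\|_2\le K$. Then $e^{-it\Delta}u(t)$ has a weak limit $u_+$ in $\dot H^1$ as $t\to T_+$. If
\begin{equation}\label{close}
\limsup_{t\to T_+}\ \operatorname{dist}_{L^p}\big(u(t)-e^{it\Delta}u_+,\ \cM(\delta)\big)<\delta,
\end{equation}
then there exist an integer $J\ge0$ and functions $\theta_j(t),\lambda_j(t)$ such that, with $\lambda_{J+1}=\sqrt{\tau}$,
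\begin{equation}\label{res}
\lim_{t\to T_+}\bigg(\Big\|u(t)-e^{it\Delta}u_+-\sum_{j=1}^JW_{\theta_j(t),\lambda_j(t)}\Big\|_{\dot H^1}+\sum_{j=1}^J\frac{\lambda_j(t)}{\lambda_{j+1}(t)}\bigg)=0 .
\end{equation}
\end{theorem}

When $T_+=\infty$ the free wave tends to zero in $L^p$, so it can be omitted from \eqref{close}. We assume neither finite mass nor smallness of the error in $\dot H^1$. The theorem says in particular that well separated bubbles cannot form a bound state. For example, a bounded global solution with $E(u)<JE(W)$ cannot remain near the sums of $J$ such bubbles.

Next we turn to the energy $2E(W)$. A radial solution on $[0,\infty)$ is a \emph{pure two-bubble} if there are continuous real functions $\theta_j$ and $\lambda_j>0$ such that
\[
\big\|u(t)-W_{\theta_1(t),\lambda_1(t)}-W_{\theta_2(t),\lambda_2(t)}\big\|_{\dot H^1}\to0,\qquad \eps(t):=\lambda_1(t)/\lambda_2(t)\to0 .
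\]
We call it \emph{slow} if $\eps(t')/\eps(t)\to1$ as $t\to\infty$, uniformly for $|t'-t|\le\lambda_2(t)^2$. This holds, for instance, if $\lambda_2\to1$ and $\lambda_1$ obeys a power law.

\begin{theorem}\label{T2}
Let $d\ge7$.
\begin{enumerate}
\item[\rm(a)] There exists a slow pure two-bubble.
\item[\rm(b)] Every slow pure two-bubble satisfies
\[
\theta_1(t)-\theta_2(t)=\big(d(d-2)+o(1)\big)\int_0^t\frac{dt'}{\lambda_2(t')^2}\longrightarrow+\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For the energy-critical NLS, Jendrej \cite{J} constructed a two-bubble with $\lambda_1\sim|t|^{-2/(d-6)}$ and phases locked at a right angle. The same statement for \eqref{har} is Theorem 1 of the preprint \cite{JLX}. Theorem \ref{T2}(b) is incompatible with it. The discrepancy comes from the expansion of the energy in \cite[Lemma 2.5]{JLX}, which misses the contribution $-\frac12\int(|x|^{-4}*W^2)W_{0,\eps}^2\approx-\eps^2$. This attraction does not depend on the phases and has no analogue for NLS. For $d\ge7$ it dominates the usual interaction of size $\eps^{(d-2)/2}$; see \eqref{energy2}.
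\end{remark}

Let us recall some related work. Nondegeneracy of $W$ was established in \cite{LLTX1,LLTX2}, and the dynamics slightly above $E(W)$ was studied in \cite{L}. For the radial energy-critical wave equation, soliton resolution is a theorem \cite{DKM,JL}. For Schr\"odinger equations, Tao \cite{T} obtained a compact attractor in the energy-subcritical case, without identifying its elements. Chung and Han \cite{CH} showed that resolution into fixed profiles fails for the nonradial energy-critical NLS in dimension three. For \eqref{har} the conjecture is described as completely open in \cite{JLX}. We do not settle it in full: hypothesis \eqref{close} remains, and $d=5,6$ are not covered.

As in the work of Martel and Merle \cite{MM}, we reduce the problem to a rigidity statement for weak limits of the flow. The limits are non-radiative, and we estimate them through incoming and outgoing Duhamel formulas, in the spirit of \cite{KV,T}. They may be singular at the origin, and their inner bubbles move on much faster time scales. We therefore modulate only the outermost bubble and treat everything inside it as an unknown distribution of mass. This mass makes the phase of the outermost bubble decrease, as the phase of a free wave does. Absence of radiation, on the other hand, forces the rescaled phase to converge to the argument of an inner function, which cannot decrease. This is a form of radiation damping \cite{SW}, but no Fermi golden rule has to be checked.

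The paper is arranged as follows. Section \ref{S2} collects the linear estimates and the spectral facts. In Section \ref{S3} we show that non-radiative solutions near $\cM(\delta)$ have finite mass and decay in space. In Section \ref{S4} we show that they are stationary. Theorem \ref{T1} is proved in Section \ref{S5} and Theorem \ref{T2} in Section \ref{S6}. In Appendix \ref{SA} we exclude embedded eigenvalues of the linearized operator by counting sign changes.

\section{Preliminaries}\label{S2}

From now on $d\ge7$, all functions of $x$ are radial, $r=|x|$, and implicit constants may depend on $d$ and $K$. We write $\la f,g\ra=\int f\bar g$, $B_R=\{r\le R\}$, $A_R=\{R\le r\le2R\}$ and
\[
If=|x|^{-4}*f,\qquad V_u=I(|u|^2),\qquad F(u)=V_uu,\qquad \Lambda=\tfrac{d-2}2+x\cdot\nabla .
\]
The smooth cutoff $\chi_R=\chi(\cdot/R)$ equals $1$ on $B_R$ and vanishes outside $B_{2R}$. The centered maximal operator in time is denoted by $\Mx$. Note that $\la x\ra W\in L^2$, $|\Lambda W|\lesssim W$ and $\la W,\Lambda W\ra=-\|W\|_2^2$.

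\subsection{The nonlinearity and the Cauchy problem.}
The Hardy--Littlewood--Sobolev inequality gives $|\la If,g\ra|\lesssim\|f\|_{p/2}\|g\|_{p/2}$. Since $5<d-1$, averaging the kernel over spheres gives
\begin{equation}\label{newton}
|If(x)|+r|\nabla If(x)|\lesssim\int\frac{|f(y)|}{\max(r,|y|)^4}\,dy .
\end{equation}
Thus, by Hardy's inequality, if $\|\nabla u\|_2\le K$ then
\begin{equation}\label{Fb}
V_u\lesssim r^{-2},\qquad\|F(u)\|_{p'}\lesssim1,\qquad\|\nabla((1-\chi_\rho)F(u))\|_2\lesssim\rho^{-2}.
\end{equation}

A \emph{weak solution} is a weakly continuous distributional solution of \eqref{har} with $\|\nabla u(t)\|_2\le K$. It has $\partial_tu\in L^\infty\dot H^{-1}$. Hence $\|u(t)-u(t')\|_2\lesssim|t-t'|^{1/2}$ and
\begin{equation}\label{flux}
\Big|\frac d{dt}\|\chi_Ru\|_2^2\Big|\lesssim R^{-1}\|\chi_Ru\|_{L^2(A_R)}\|\nabla u\|_{L^2(A_R)} .
\end{equation}
In particular $\|\chi_Ru\|_2$ has Lipschitz constant $O(1/R)$, so the mass, finite or not, is conserved.

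We use the following standard consequence of the local theory; compare \cite[Corollary A.4]{J}. It holds because the local existence time and the Strichartz norms are uniform on such a neighborhood.

\begin{lemma}\label{stab}
Consider solutions on a bounded interval which are bounded by $K$ and stay within a small distance $c(K)$ of a fixed compact subset of $\dot H^1$. They extend beyond the interval, and their pointwise weak limits are solutions.
\end{lemma}

\subsection{The linear estimates.}
Let $P_N$, $N\in2^{\mathbb Z}$, have real symbol $\varpi(|\xi|/N)$, with $\varpi\in C_c^\infty((\frac12,2))$ and $\sum P_N^2=1$. If $\hat\varphi\in C_c^\infty(\{\frac12<|\xi|<2\})$, non-stationary phase gives, for all $k$ and $\alpha$,
\begin{equation}\label{nsp}
|\partial^\alpha e^{is\Delta}\varphi(x)|\lesssim(1+r+|s|)^{-k}\qquad\text{unless }|s|/2\le r\le8|s| .
\end{equation}
Together with \eqref{Fb}, this yields
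\begin{equation}\label{cook}
|\la F(u),e^{is\Delta}\varphi\ra|\lesssim_\varphi\la s\ra^{-2}\qquad\text{whenever }\hat\varphi\in C_c^\infty(\R^d\setminus0).
\end{equation}

Define $\varphi_N$ by $\hat\varphi_N=c\,\varpi(|\xi|/N)|\xi|^{2-d/2}$, so that $\varphi_N=N^{2+d/2}\varphi_1(N\cdot)$, and set
\[
\cT_Nf(s)=\la f,e^{is\Delta}\varphi_N\ra .
\]
For the right $c$, Plancherel's theorem in the variable $|\xi|^2$ gives
\begin{equation}\label{planch}
\|\cT_Nf\|_{L^2(\R)}=\|\nabla P_Nf\|_2 .
\end{equation}
By duality, $P_N^2\psi=\int c_N(s)e^{is\Delta}\varphi_N\,ds$ with $c_N=\cT_N((-\Delta)^{-1}\psi)$. We propagate the outgoing half of $P_N^2\psi$ forward and the incoming half backward:
\[
\zeta_N(t)=\int_{\{s:\,st>0\}}c_N(s)e^{i(t+s)\Delta}\varphi_N\,ds,\qquad \rho_N(t)=\tfrac1{200}\big(1+N^{-1}+N|t|\big).
\]

\begin{lemma}\label{test}
Let $\psi\in C_c^\infty(A_1)$ with $\|\psi\|_{H^{-1}}\le1$. Then
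\[
\|\zeta_N(t)\|_2+N\|\zeta_N(t)\|_{\dot H^{-1}}\lesssim\|P_N\psi\|_2\lesssim\min(N^{d/2},N),
\]
and $|\zeta_N(t,x)|\lesssim_kN^d(N\rho_N(t))^{-k}$ for $r\le2\rho_N(t)$ and all $k$.
\end{lemma}

\begin{proof}
The first line follows from \eqref{planch} and the support of $\psi$. For the pointwise bound let $t>0$, and note that $|c_N|\lesssim N^{d/2}\la N\ra$.

Let $N\le1$. If $N^2(t+s)\ge1$, then $2\rho_N(t)<N(t+s)/2$. So \eqref{nsp} bounds the integrand by $N^{d+2}\la N^2(t+s)\ra^{-k-1}$ for all $s>0$, and we integrate in $s$.

Let $N>1$. If $N(t+s)\ge\frac1{20}$, then again $2\rho_N(t)<N(t+s)/2$, and these $s$ contribute $O((N+N^2t)^{-k})$. If $N(t+s)<\frac1{20}$, then $N\rho_N(t)\lesssim N$ and $8Ns<\frac12$. Since $\psi$ is supported in $r\ge1$, \eqref{nsp} gives $c_N(s)=O(N^{-k})$ for every $k$.
\end{proof}

Let $v\in L^\infty(\R;\dot H^1)$ be weakly continuous and solve $i\partial_tv+\Delta v+f=0$, with $f\in L^\infty\dot H^{-1}$. We call $v$ \emph{non-radiative} if $e^{-it\Delta}v(t)\rightharpoonup0$ as $t\to\pm\infty$. Duhamel's formula then gives
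\begin{equation}\label{rep}
\la v(0),P_N^2\psi\ra=-i\int_\R\operatorname{sgn}(t)\la f(t),\zeta_N(t)\ra\,dt ,
\end{equation}
and likewise for all time translates and rescalings of $(v,f)$. For $1<\gamma<d/2$, put
\[
\|f\|_{Z_\gamma}=\|f\|_{L^1(B_1)}+\sup_{\rho>0}\min(\rho^d,\rho^\gamma)\|f\|_{L^2(r\ge\rho)},\qquad \|v\|_Y=\|\la x\ra^{-1}v\|_2 .
\]

\begin{lemma}\label{wt}
Let $v(t)\in Y$, and suppose that $(v,f)$ and all its time translates and rescalings satisfy \eqref{rep}. Let $z(t)=\|f(t)\|_{Z_\gamma}$. Then
\[
\|v(t)\|_{L^2(A_R)}\lesssim R^{2-\gamma}\,\Mx z(t)\qquad(R\ge1).
\]
Moreover, for each $R>0$, a bound on $\Mx z(t)$ confines $v(t)$ to a compact subset of $L^2(A_R)$.
\end{lemma}

\begin{proof}
For $\rho\ge\frac1{200}$ we have $\|f\|_{L^2(r\ge\rho)}\lesssim\rho^{-\gamma}z$ and $\|f\|_{L^1(B_\rho)}\lesssim\rho^{d/2-\gamma}z$. These bounds persist under $f\mapsto R^{d/2+\gamma}f(R^2t,Rx)$, uniformly for $R\ge1$. So we may take $R=1$ and $t=0$. Let $\|\psi\|_{H^{-1/2}}\le1$. By Lemma \ref{test},
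\begin{equation}\label{ker}
|\la f(t),\zeta_N(t)\ra|\lesssim z(t)\Big[\|P_N\psi\|_2\,\rho_N^{-\gamma}+N^d(N\rho_N)^{-k}\rho_N^{d/2-\gamma}\Big].
\end{equation}
For large $k$ the bracket is decreasing in $|t|$, and its integral is $O(\min(N,N^{-1/2}))$. Summing in $N$, we get $|\la v(0),\psi\ra|\lesssim\Mx z(0)$. Both claims follow, since $L^2(A_1)$ embeds compactly in $H^{-1/2}$.
\end{proof}

\subsection{Spectral properties of the linearized operator.}
We expand $F(W+h)=F(W)+\cV h+\cR(h)$, where
\[
\cV h=V_Wh+2I(W\Re h)W,\qquad\cR(h)=V_h(W+h)+2I(W\Re h)h .
\]
The linearized equation is $\partial_th=\cA h:=i(\Delta+\cV)h$. For $h=h_1+ih_2$ we write $-(\Delta+\cV)h=L_+h_1+iL_-h_2$. Since $\cV$ is bounded on $\dot H^1$, $e^{t\cA}$ is a real linear group on $\dot H^1$. It conserves $\Phi(h)=\frac12\la L_+h_1,h_1\ra+\frac12\la L_-h_2,h_2\ra$.

\begin{proposition}[\cite{MWX}, see also \cite{LLTX1,LLTX2}]\label{known}
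The kernel of $\cA$ in $\dot H^1_{rad}$ is spanned by $iW$ and $\Lambda W$. There are $e_0>0$ and $\cY^\pm\in H^2$ such that $\cA\cY^\pm=\pm e_0\cY^\pm$ and $\Phi(\cY^\pm)=0$, and $\cY^+,\cY^-$ are not $\Phi$-orthogonal. The form $\Phi$ is coercive on the radial functions which are $\dot H^1$-orthogonal to the kernel and $\Phi$-orthogonal to $\cY^\pm$.
\end{proposition}

We have $(\Delta\pm ie_0)\cY^\pm=-\cV\cY^\pm$, and the resolvent has an exponentially decaying kernel. A bootstrap shows that $\cY^\pm\in H^\infty$ and $|\cY^\pm|\lesssim W$. Let $a^\pm(h)$ be the coefficient of $\cY^\pm$ in $h$. It is a multiple of $\Re\la h,i\cY^\mp\ra$, and $a^\pm(\cA h)=\pm e_0a^\pm(h)$. The conditions
\begin{equation}\label{orth}
\Re\la h,W\ra=\Im\la h,\Lambda W\ra=0
\end{equation}
are preserved by the group, hold for $\cY^\pm$, and are transversal to the kernel. So $\Phi^{1/2}$ is an equivalent, conserved Hilbert norm on
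\[
X=\{h\in\dot H^1_{rad}:\ \eqref{orth}\text{ holds and }a^\pm(h)=0\}.
\]

\begin{proposition}\label{emb}
If $\omega\in\R\setminus0$ and $a,b\in\dot H^1_{rad}$ satisfy $L_+a=\omega b$ and $L_-b=\omega a$, then $a=b=0$.
\end{proposition}

The proof is given in Appendix \ref{SA}. It follows that $e^{t\cA}$ is a unitary group without eigenvalues on the complexification of $X$. Multiplication by $\la x\ra^{-2}$ is compact from $\dot H^1$ to $L^2$. So the RAGE theorem, in its uniform form \cite{RS}, gives
\begin{equation}\label{rage}
\lim_{L\to\infty}\ \sup_{h\in X,\ \|\nabla h\|_2\le1}\ \frac1L\int_0^L\|\la x\ra^{-2}e^{t\cA}h\|_2\,dt=0 .
\end{equation}

\section{Decay of the non-radiative solutions}\label{S3}

This section and the next one prove the following rigidity result.

\begin{theorem}\label{rigid}
There is $\delta=\delta(d,K)>0$ such that every non-radiative weak solution $w$ with
\[
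\operatorname{dist}_{L^p}(w(t),\cM(\delta))\le\delta\qquad\text{for all }t\in\R
\]
is either zero or a single stationary bubble.
\end{theorem}

Let $w$ be as in the theorem. For each $t$ choose an element of $\cM(\delta)$ within distance $2\delta$ of $w(t)$. Let $W_{\theta,\lambda(t)}$ be its bubble of largest scale. If the sum is empty, put $\lambda(t)=0$ and $W_{\theta,0}=0$. Summing the tails of the other bubbles, we get
\begin{equation}\label{H}
\|w(t)-W_{\theta,\lambda(t)}\|_{L^p(r\ge\sqrt\delta\lambda(t))}\lesssim\delta .
\end{equation}
This is the only consequence of the distance assumption that we use. Define
\begin{gather*}
m(R)=\sup_{|t|\le R^2}R^{-2}\|w(t)\|_{L^2(B_R)}^2,\qquad m^*(R)=\sup_{R'\ge R}(R/R')^{1/2}m(R'),\\
b(R)=\sup_{|t|\le R^2}\big(\|\nabla w(t)\|_{L^2(A_R)}+R^{-1}\|w(t)\|_{L^2(A_R)}\big).
\end{gather*}

\begin{lemma}\label{quad}
We have $b(R)\lesssim m^*(R)$.
\end{lemma}

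\begin{proof}
By scaling take $R=1$, and write $m^*=m^*(1)$. Let $|t_0|\le1$ and $\rho=\rho_N(t)$. Then $|t_0+t|\lesssim\rho^2$. So at time $t_0+t$ we have $\|w\|^2_{L^2(B_r)}\lesssim m^*r^{5/2}$ for $r\ge\rho$. By \eqref{newton}, $V_w+r|\nabla V_w|\lesssim m^*r^{-3/2}$ for $r\ge\rho$. For $r\le2\rho$,
\[
V_w\lesssim\min(r^{-2},m^*\rho^{5/2}r^{-4})\le(m^*\rho^{5/2})^{1/2}r^{-3}.
\]
Since $r^{-3}\in L^2_{loc}$, we obtain
\[
\|\nabla((1-\chi_\rho)F(w))\|_2\lesssim m^*\rho^{-3/2},\qquad\|F(w)\|_{L^1(B_{2\rho})}\lesssim m^*\rho^{\frac{d-1}2}.
\]
For $\psi$ as in Lemma \ref{test}, \eqref{rep} now gives
\[
|\la w(t_0),\psi\ra|\lesssim m^*\sum_N\int_\R\Big[N^{-1}\min(N^{d/2},N)\rho_N^{-3/2}+N^d(N\rho_N)^{-k}\rho_N^{\frac{d-1}2}\Big]dt\lesssim m^* .
\]
The lemma follows by duality.
\end{proof}

\begin{lemma}\label{mass}
If $\delta$ is small, then $\|w(t)\|_{L^2(r\ge R)}\lesssim\lambda(t)^{3/2}R^{-1/2}$ for all $t$ and $R>0$.
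\end{lemma}

\begin{proof}
By the symmetries, it suffices to prove the bound $R^{-1/2}$ at $t=0$ when $\lambda(0)\le1$.

\noindent{\bf Step 1: Smallness.} Given a small $\eta>0$, we claim that $m(R)\le\eta$ for $R\ge R_0(\eta)$, provided $\delta$ is small. The function
\[
M(t)=\sup_{R'\ge R}R'^{-2}\|\chi_{R'}w(t)\|_2^2
\]
is Lipschitz, and $M(0)\lesssim R^{-2}+\delta^2$. By \eqref{H}, $\|w(t)\|_{L^2(B_{\lambda(t)})}\gtrsim\lambda(t)$. So as long as $M(t)\le\eta$, we have $\lambda(t)\lesssim\eta^{1/2}R$, and hence
\[
R'^{-1}\|w(t)\|_{L^2(A_{R'})}\lesssim\delta+\eta^{5/4}\qquad(R'\ge R).
\]
By \eqref{flux}, $M(t)\lesssim R^{-2}+\delta+\eta^{5/4}$ for $|t|\le R^2$. The claim follows by continuity.

\noindent{\bf Step 2: Iteration.} Let $R$ and $R'$ run over the dyadic multiples of $R_0$. By \eqref{flux} and Lemma \ref{quad},
\[
m(R)\lesssim R^{-2}\|w(0)\|^2_{L^2(B_{2R})}+b(R)^2\lesssim\frac{R_0^2}{R^2}+\eta\sum_{R_0\le R'\le R}\frac{R'^2}{R^2}\,m^*(R').
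\]
Thus the finite number $S_L=\sup_{R\ge R_0}\min(R/R_0,L)^{3/2}m(R)$ satisfies $S_L\lesssim1+\eta S_L$. Fix $\eta$ small and let $L\to\infty$. We get $b(R)\lesssim m^*(R)\lesssim R^{-3/2}$. Summing over annuli, and using Hardy's inequality in $B_{R_0}$, we conclude.
\end{proof}

If $\lambda(t)=0$ for some $t$, then $w\equiv0$ by conservation of mass. Otherwise \eqref{H}, Lemma \ref{mass} and Hardy's inequality in $B_{\sqrt\delta\lambda(t)}$ give
\[
\|w(t)-W_{\theta,\lambda(t)}\|_2=o(1)\lambda(t).
\]
Here and in Section \ref{S4}, $o(1)\to0$ as $\delta\to0$, uniformly in $w$ and $t$. We rescale so that $\|w\|_2=\|W\|_2$. Then $\lambda(t)=1+o(1)$ for all $t$.

\begin{lemma}\label{decay}
Uniformly in $t$, we have $\|w\|_{L^2(r\ge R)}\lesssim R^{9/4-d/2}$ and $\|\la x\ra F(w)\|_1\lesssim1$.
\end{lemma}

\begin{proof}
Now $V_w\lesssim r^{-4}$. If $\|w\|_{L^2(r\ge R)}\lesssim R^{-\sigma}$ for $R\ge1$, then $F(w)\in L^\infty Z_\gamma$ with $\gamma=\min(4+\sigma,\frac d2-\frac14)$. Lemma \ref{wt} replaces $\sigma$ by $\gamma-2$. Starting from $\sigma=\frac12$, we reach $\frac d2-\frac94$ in finitely many steps. Then $\|F(w)\|_{L^1(A_R)}\lesssim R^{-7/4}$.
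\end{proof}

\section{Modulation and the rigidity result}\label{S4}

\subsection{The phase.}
Define a Lipschitz function $\theta(t)$ by $e^{-i\theta}\la w,\Lambda W\ra<0$, and write
\[
w=e^{i\theta}(W+g),\qquad y(t)=\|g(t)\|_Y^2,\qquad y_\rho(t)=\|1_{r\ge\rho}\,g(t)\|_Y^2 .
\]
The function $g$ need not be small in $\dot H^1$. However $\|g\|_2=o(1)$, and so $\|\la x\ra g\|_2=o(1)$ by Lemma \ref{decay}. By the choice of $\theta$ and of the mass,
\begin{equation}\label{orthg}
\Im\la g,\Lambda W\ra=0,\qquad\Re\la g,W\ra=-\tfrac12\|g\|_2^2=o(1)\sqrt y .
\end{equation}
The equation for $g$ reads
\begin{equation}\label{eqg}
i\partial_tg+\Delta g+\cV g+\cR(g)=\theta'(W+g).
\end{equation}

\begin{lemma}\label{phase}
There are $\rho,c,C>0$ such that $|\theta'|\le Cy$ and $-\theta'\ge cy-Cy_\rho$.
\end{lemma}

\begin{proof}
Pair \eqref{eqg} with $\Lambda W$ and take the real part. Since $L_+\Lambda W=0$,
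\[
-\big(\|W\|_2^2+o(1)\big)\theta'=\int|g|^2I(W\Lambda W)+\int|g|^2I(\Lambda W\,\Re g)+2\int I(W\Re g)\,\Lambda W\,\Re g .
\]
The function $I(W\Lambda W)=V_W+\frac12x\cdot\nabla V_W$ is $O(\la x\ra^{-4})$ and is positive at the origin. By interpolation with Hardy's inequality, $\|r^{-3/4}g\|_2=o(1)$. Since $r^{-13/4}\in L^2_{loc}$, \eqref{newton} gives $|I(\Lambda W\,\Re g)|\le o(1)\la x\ra^{-4}$. The last integral is bounded by
\[
C\|Wg\|_{p/2}^2\lesssim\rho^{d-4}y+y_\rho .
\]
It remains to fix $\rho$ small.
\end{proof}

The function $e^{i\theta}g=w-e^{i\theta}W$ is non-radiative, with source $e^{i\theta}(\cV g+\cR(g)-\theta'W)$. We claim that
\begin{equation}\label{src}
\|\cV h\|_{Z_3}\lesssim\|h\|_Y\quad(h\in Y),\qquad\|\cR(g)-\theta'W\|_{Z_{3/2}}\le o(1)\sqrt y .
\end{equation}
Indeed, \eqref{newton} gives $|I(W\Re h)|\lesssim r^{-4}\|h\|_Y$ and $V_g\le o(1)\sqrt y\,r^{-4}$, and $W\in Z_{3/2}$. This controls everything except the $L^1(B_1)$ norms of $V_gg$ and $I(W\Re g)g$. For the first we use $V_g\le o(1)r^{-3}$. The second is $O(y)$ by the Hardy--Littlewood--Sobolev inequality.

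\subsection{Concentration of the remainder.}
We now show that, on average in time, $y$ is carried by a small neighborhood of the origin.

\begin{proposition}\label{conc}
For $\rho$ as in Lemma \ref{phase}, we have $y_\rho(t)\le o(1)\big(\Mx(y^{3/4})(t)\big)^{4/3}$ for all $t$.
\end{proposition}

\begin{proof}
Suppose not. After time translations, there are $\delta_n\to0$ and solutions $w_n$ with $y_{n,\rho}(0)>\eta\kappa_n^2$, where $\eta>0$ is fixed and $\kappa_n=(\Mx(y_n^{3/4})(0))^{2/3}$. We have $\kappa_n>0$, since otherwise $g_n\equiv0$. The functions $h_n=g_n/\kappa_n$ satisfy
\begin{equation}\label{ces}
\int_{-T}^T\|h_n\|_Y^{3/2}dt\le2T\qquad(T>0).
\end{equation}

\noindent{\bf Step 1: A nonzero linear limit.} Along a subsequence, $h_n\rightharpoonup h$ in $L^{3/2}_{loc}(\R;Y)$. By \eqref{eqg}, \eqref{src} and \eqref{ces}, the pairings of $h_n$ with Schwartz functions are equicontinuous on bounded intervals. So $h_n(t)\to h(t)$ in $\mathcal S'$ for every $t$. The limit solves $\partial_th=\cA h$ and satisfies \eqref{ces}. By \eqref{orthg} it satisfies \eqref{orth} for almost every $t$.

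Lemma \ref{wt} with $\gamma=\frac32$ shows that $h_n(0)$ is precompact in $L^2(A_R)$ for each $R$, and that $\|1_{r\ge R}h_n(0)\|_Y\lesssim R^{-1/2}$ for $R\ge1$. Hence $h(0)\ne0$.

Next, $\theta_n'\to0$ uniformly. By \eqref{ker} and \eqref{ces}, the contribution of large $|t|$ to \eqref{rep} is small uniformly in $n$. So $(h,\cV h)$ and its translates and rescalings satisfy \eqref{rep}.

\noindent{\bf Step 2: The limit vanishes.} Let $\tilde h$ be the convolution of $h$ in time with a real function in $C_c^\infty$. It also satisfies \eqref{rep} with source $\cV\tilde h$, and $\Mx(\|\tilde h\|_Y)(t)\lesssim\la t\ra$. By Lemma \ref{wt} with $\gamma=3$,
\begin{equation}\label{tail}
\|\tilde h(t)\|_{L^2(r\ge R)}\lesssim R^{-1}\Mx(\|\tilde h\|_Y)(t)\qquad(R\ge1).
\end{equation}
The same holds for $\partial_t\tilde h$. By the equation, $\|\tilde h(t)\|_{H^2}\lesssim\la t\ra$. Thus $a^\pm(\tilde h)=0$, and $\tilde h(t)\in X$.

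Conservation of $\Phi$ shows that $\tilde h$, and likewise $\partial_t\tilde h$, is bounded in $\dot H^1$, hence in $Y$. By \eqref{tail} and the equation, the orbit of $\tilde h$ is bounded in $H^2$ and tight in $L^2$. It is therefore precompact in $H^1$. By \eqref{rage} it accumulates at $0$, so $\Phi(\tilde h)=0$ and $\tilde h=0$. Thus $h\equiv0$, a contradiction.
\end{proof}

For $0<T\le\infty$, let $\Theta(T)$ be the supremum of $\int y$ over intervals of length $T$. Let $\mathcal I$ be such an interval. For $t\in\mathcal I$ and $T<\infty$, H\"older's inequality gives
\[
\Mx(y^{3/4})(t)\lesssim\Mx(y^{3/4}1_{3\mathcal I})(t)+(\Theta(T)/T)^{3/4}.
\]
As $\Mx$ is bounded on $L^{4/3}$, Proposition \ref{conc} yields $\int_{\mathcal I}y_\rho\le o(1)\Theta(T)$. By Lemma \ref{phase},
\begin{equation}\label{mono}
\theta(t_1)-\theta(t_2)\ge c\int_{t_1}^{t_2}y\,dt-o(1)\Theta(T)\qquad(0\le t_2-t_1\le T).
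\end{equation}

\subsection{Proof of Theorem \ref{rigid}.}

\begin{lemma}\label{inner}
Let $\vartheta:\R\to\R$ be nonincreasing, with jumps of size at most $1$. If the Fourier transform of $e^{i\vartheta}$ is supported in $[0,\infty)$, then $\vartheta$ is constant.
\end{lemma}

\begin{proof}
The Poisson extension $f$ of $e^{i\vartheta}$ is holomorphic in the upper half-plane, and $|f|\le1$. At a jump, $f$ would have different limits along different rays, which Lindel\"of's theorem forbids. So $e^{i\vartheta}$ is continuous, and $f$ extends across $\R$ by reflection. Since $|f|\le1$ above the axis, the Cauchy--Riemann equations give $\vartheta'\ge0$.
\end{proof}

Put $Q(t)=\int F(w(t))dx$ and $Q_0=\int F(W)dx>0$. By \eqref{src} and Lemma \ref{decay},
\begin{equation}\label{Q}
|Q(t)-e^{i\theta(t)}Q_0|\lesssim R^{\frac{d-3}2}\sqrt{y(t)}+R^{-1}\qquad(R\ge1).
\end{equation}
Let $\hat\varphi\in C_c^\infty(\R^d\setminus0)$ and $\phi(s,x)=e^{is\Delta}\varphi(x)$. Since $w$ is non-radiative,
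\[
\iint F(w)(t_0+Ts,x)\,\overline{\phi(s,x/\sqrt T)}\,dxds=0
\]
for all $t_0$ and $T>0$. We have $|\phi|+|\nabla\phi|\lesssim\la s\ra^{-d/2}$. So Lemma \ref{decay} gives
\begin{equation}\label{oneside}
\int Q(t_0+Ts)\,\overline{\phi(s,0)}\,ds=O(T^{-1/2}).
\end{equation}
Here $\overline{\phi(s,0)}=\int G(E)e^{isE}dE$, and $G\in C_c^\infty((0,\infty))$ is arbitrary.

If $y\equiv0$, then $\theta'=0$ and we are done. Suppose that there are solutions with $y_n\not\equiv0$ and $\delta_n\to0$. Let $\eta_0=1/C$, with $C$ from Lemma \ref{phase}.

\noindent{\bf Case 1: $\int_\R y_n>\eta_0$ for infinitely many $n$.} Choose $T_n$ with $\Theta_n(T_n)=\eta_0$. Since $\sup y_n\to0$, we have $T_n\to\infty$. Choose $t_n$ with $\int_{t_n}^{t_n+T_n}y_n\ge\eta_0/2$. The functions $\theta_n(t_n+T_ns)-\theta_n(t_n)$ have variation at most $1$ on each unit interval. By Helly's theorem a subsequence converges pointwise to some $\vartheta$. By \eqref{mono}, $\vartheta$ is nonincreasing and $\vartheta(1)<\vartheta(0)$. By \eqref{Q} and \eqref{oneside}, the Fourier transform of $e^{i\vartheta}$ is supported in $[0,\infty)$. This contradicts Lemma \ref{inner}.

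\noindent{\bf Case 2: $\int_\R y_n\le\eta_0$ for all large $n$.} Fix a large $n$. The limits $\theta(\pm\infty)$ exist, and $0<\theta(-\infty)-\theta(+\infty)\le1$ by \eqref{mono}. Let $T\to\infty$ in \eqref{oneside}, with $t_0=0$. Since $y(T\cdot)\to0$ in measure, \eqref{Q} shows that the step function with values $\theta(\pm\infty)$ satisfies the hypotheses of Lemma \ref{inner}. This is again a contradiction.\qed

\section{Convergence to the multi-bubbles}\label{S5}

We prove Theorem \ref{T1}, with $\delta$ from Theorem \ref{rigid}. In this section $o(1)$ refers to $t\to T_+$. The weak limit $u_+$ exists by \eqref{cook}. Put $u_L=e^{it\Delta}u_+$. As weak integrals,
\begin{equation}\label{duh}
\begin{aligned}
v(t)&:=u(t)-u_L(t)=-i\int_0^{T_+-t}e^{-is\Delta}F(u(t+s))\,ds,\\
D(t)&:=u(t)-e^{it\Delta}u_0=i\int_{-t}^0e^{-is\Delta}F(u(t+s))\,ds .
\end{aligned}
\end{equation}
For any $f\in\dot H^1$ and $L>0$, a density argument shows that
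\begin{equation}\label{free}
\|\nabla e^{it\Delta}f\|_{L^2(B_{L\sqrt\tau})}+\|e^{it\Delta}f\|_{L^p(B_{L\sqrt\tau})}=o(1).
\end{equation}
Let $t_*=0$ if $T_+=\infty$. Otherwise let $t_*=T_+$ and $u(t_*)=u_L(T_+)$. By \eqref{flux},
\[
\|\chi_{L\sqrt\tau}u(t)\|_2\le\|\chi_{L\sqrt\tau}u(t_*)\|_2+C\sqrt\tau/L .
\]
The first term on the right is $o(\sqrt\tau)$, and $L$ can be taken arbitrarily large. Hence
\begin{equation}\label{self}
\|u(t)\|_{L^2(B_{L\sqrt\tau})}=o(\sqrt\tau)\qquad\text{for every }L .
\end{equation}

\subsection{The weak limits.}

\begin{lemma}\label{weak}
If $t_n\to T_+$ and $\mu_n>0$, every weak limit of $\mu_n^{(d-2)/2}v(t_n,\mu_n\cdot)$ is zero or a bubble. It is zero unless $\mu_n^2/\tau(t_n)\to0$ along the subsequence.
\end{lemma}

\begin{proof}
If $\mu_n^2/\tau(t_n)\to\infty$, the limit vanishes because $\|v(t)-v(t_*)\|_2\lesssim\sqrt\tau$. If $\mu_n^2\approx\tau(t_n)$, it vanishes by \eqref{free} and \eqref{self}.

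Let $\mu_n^2/\tau(t_n)\to0$. The solutions $u_n(s,x)=\mu_n^{(d-2)/2}u(t_n+\mu_n^2s,\mu_nx)$ are defined on intervals that exhaust $\R$. Along a subsequence, $u_n(s)\to w(s)$ for each $s$, weakly in $\dot H^1$ and strongly in $L^2_{loc}$. By \eqref{newton} and \eqref{Fb}, $F(u_n)\to F(w)$ in $L^1_{loc}$. So $w$ is a weak solution.

By \eqref{free}, the rescalings of $v$ and $D$ have the same limit $w$. Hence \eqref{duh} and \eqref{cook} give $|\la w(s),e^{is\Delta}\varphi\ra|\lesssim_\varphi\la s\ra^{-1}$, and $w$ is non-radiative. The number of bubbles in \eqref{close} is bounded in terms of $K$, and weak limits of such sums lie in $\cM(\delta)$. So Theorem \ref{rigid} applies to $w$.
\end{proof}

Apply the profile decomposition in $\dot H^1_{rad}$ \cite{G} to $v(t_n)$. Along a subsequence, $v(t_n)$ is a finite sum of bubbles with orthogonal scales $o(\sqrt{\tau(t_n)})$, plus $o(1)$ in $L^p$. Their number $J$ is the limit of $\|v(t_n)\|_p^p/\|W\|_p^p$. Since $\|v(t)\|_p$ is continuous, $J$ does not depend on the sequence. We can therefore write
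\[
v(t)=U(t)+g(t),\qquad U=\sum_{j=1}^JW_{\theta_j(t),\lambda_j(t)},\qquad\|g\|_p+\sum_{j=1}^J\frac{\lambda_j}{\lambda_{j+1}}=o(1).
\]
In $\dot H^1$, $g$ is asymptotically orthogonal to $U$. Any fixed free wave is asymptotically orthogonal to $U$ by \eqref{free}, and to $v$ by the definition of $u_+$. It follows that
\begin{gather}
E(u)=JE(W)+E(u_L(t))+\tfrac12\|\nabla g\|_2^2+o(1),\label{en}\\
\|\nabla g\|_2^2=\Re\la\nabla D,\nabla g\ra+o(1).\label{dd}
\end{gather}
Since $E(u_L(t))$ converges, so does $\|\nabla g(t)\|_2$. It remains to show that the limit is zero.

\subsection{Localization of the remainder.}

\begin{lemma}\label{loc}
For $L\ge1$, we have $\|\nabla g\|_2^2\lesssim\|\nabla g\|_{L^2(B_{20L\sqrt\tau})}+L^{-1/2}+o(1)$.
\end{lemma}

\begin{proof}
Let $N^2S\ge1$. Split $F(u)$ with the cutoff $\chi_{NS/8}$. By \eqref{Fb}, \eqref{nsp} and \eqref{planch},
\[
\|\cT_NF(u)\|_{L^2(|s|\ge S)}\lesssim(NS)^{-2}.
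\]
Insert this in \eqref{duh}, and in the same formula for each bubble, which is itself a non-radiative solution. Minkowski's inequality gives
\begin{equation}\label{inout}
\|\cT_Ng\|_{L^2(s\ge S)}+\|\cT_ND\|_{L^2(s\le-S)}\lesssim(N^2S)^{-1}.
\end{equation}
We estimate $\la\nabla D,\nabla g\ra=\sum_N\int\cT_ND\,\overline{\cT_Ng}\,ds$. Put $N_0=(L\tau)^{-1/2}$.

Consider first $N\le N_0$. If $T_+=\infty$, then $\|\nabla P_ND\|_2\lesssim\tau N^2$ by \eqref{duh}. If $T_+<\infty$, this bound holds for $v$, and the low frequency part of $U$ is $o(1)$. In both cases these $N$ contribute $O(1/L)+o(1)$.

For $N>N_0$ take $S=L\sqrt\tau/N$. Then $\sum_N(N^2S)^{-1}\lesssim L^{-1/2}$, and \eqref{inout} controls the region $|s|\ge S$. In the region $|s|\le S$, \eqref{nsp} lets us replace $g$ by $\chi_{10L\sqrt\tau}\,g$, with an error $O((N^2S)^{-1})$. We conclude by \eqref{planch}, \eqref{dd} and $\|g\|_p=o(1)$.
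\end{proof}

\subsection{Proof of Theorem \ref{T1}.}
Suppose that $\lim\|\nabla g\|_2>0$. By Lemma \ref{loc}, there are $L,c>0$ such that $\|\nabla g\|^2_{L^2(B_{L\sqrt\tau})}\ge c$ near $T_+$.

Let $\mathcal I=\{t:\ T\le\tau(t)\le2T\}$ and $R=L\sqrt{2T}$. Here $T\to\infty$ in the global case and $T\to0$ otherwise. Given $\eta>0$, choose a smooth compactly supported $\beta$ on $[0,\infty)$ with $\beta(r)=r$ on $[0,1]$ and $\beta'\ge-\eta$. Put $\Xi(x)=R\beta(r/R)x/r$ and $P(t)=\Im\int\bar u\,\Xi\cdot\nabla u$. The localized virial identity reads
\begin{multline*}
P'=2\int\beta'(r/R)|\nabla u|^2-\frac12\int|u|^2\Delta\operatorname{div}\Xi\\
-2\iint\frac{(\Xi(x)-\Xi(y))\cdot(x-y)}{|x-y|^6}|u(x)|^2|u(y)|^2 .
\end{multline*}
By \eqref{self}, on $\mathcal I$ we have $P=o(T)$, and the second term is $o(1)$. The bubbles live at scales $o(R)$, where $\Xi=x$. So by \eqref{free} and $\|g\|_p=o(1)$, the third term is $-2J\|\nabla W\|_2^2+o(1)$. The first term is at least $2J\|\nabla W\|_2^2+2c-C\eta+o(1)$.

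For small $\eta$ we obtain $P'\ge c$ on $\mathcal I$, which contradicts $P=o(T)$. Hence $\|\nabla g\|_2\to0$, and \eqref{res} holds.\qed

\section{Existence and dynamics of the two-bubble solutions}\label{S6}

\subsection{Modulation.}
Write $W_j=W_{\theta_j,\lambda_j}$, $\eps=\lambda_1/\lambda_2\ll1$ and $\|g\|=\|\nabla g\|_2$. Since $d\ge7$, both $W$ and $r^{-4}W$ lie in $L^{p'}$. A direct computation gives
\begin{equation}\label{int}
\|V_{W_2}W_1\|_{p'}+\|V_{W_1}W_2\|_{p'}\lesssim\eps^2,\quad\|W_1W_2\|_{p/2}\lesssim\eps^{9/4},\quad\lambda_1^{-2}\|W_1W_2\|_1\lesssim\eps^{1/2}.
\end{equation}
Thus $\|E'(W_1+W_2)\|_{\dot H^{-1}}\lesssim\eps^2$. Every cross term in the energy contains the product $W_1\overline{W_2}$, except $-\frac12\int V_{W_2}|W_1|^2$. Therefore
\begin{equation}\label{energy2}
E(W_1+W_2)=2E(W)-\tfrac12d(d-2)\|W\|_2^2\,\eps^2+o(\eps^2).
\end{equation}

Let $u$ be a solution close to such sums. By the implicit function theorem, we can write $u=W_1+W_2+g$ with $C^1$ parameters, so that $g^j=g_{-\theta_j,1/\lambda_j}$ satisfies \eqref{orth} for $j=1,2$. The Jacobian is a small perturbation of a diagonal matrix by \eqref{int}. These are the orthogonality conditions of \cite{J}. Put
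\[
a_j^\pm=a^\pm(g^j),\quad|a|=\max|a_j^\pm|,\quad\ell_j=\|\la x\ra^{-2}g^j\|_2,\quad n_j=\lambda_j^2|\theta_j'|+\lambda_j|\lambda_j'| .
\]
We also use the time variable $\sigma$ defined by $d\sigma=dt/\lambda_2^2$.

\begin{lemma}\label{mod}
If $\eps+\|g\|$ is small, then
\begin{equation}\label{ode}
n_j+\big|\lambda_j^2(a_j^\pm)'\mp e_0a_j^\pm\big|\lesssim\eps^2+\|g\|^2 .
\end{equation}
If moreover $E(u)\le2E(W)$, then $\|g\|\lesssim\eps+|a|$.
\end{lemma}

\begin{proof}
Let $Z\in\dot H^1$ with $|Z|\lesssim W$, and let $\{j,k\}=\{1,2\}$. Expand $F(W_1+W_2+g)$ and use \eqref{int} and the Hardy--Littlewood--Sobolev inequality. This gives
\begin{multline}\label{pair}
\lambda_j^2\frac d{dt}\Re\la g^j,Z\ra=\Re\big\la\cA g^j-i\lambda_j^2\theta_j'W+\lambda_j\lambda_j'\Lambda W,\,Z\big\ra+\Re\la iV_{W_k}W_j,Z_{\theta_j,\lambda_j}\ra\\
+O\big(\eps^{9/4}+\eps^2\|g\|+\ell_j\|g\|+\|g\|^3+n_j\|g\|+n_k\eps^{1/2}\big).
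\end{multline}
The second term on the right is $O(\eps^2)$. For $Z=W$ and $Z=i\Lambda W$, the left side and the term with $\cA$ vanish, which bounds $n_j$. Taking $Z=i\cY^\mp$ completes \eqref{ode}.

Next, under \eqref{orth} we have $\Phi(h)\ge c\|h\|^2-Ca^+(h)^2-Ca^-(h)^2$. Consider a sequence with $\eps\to0$ and $\|g\|=1$, and let $h^j$ be the weak limit of $g^j$. Along it,
\[
\Re\la E''(W_1+W_2)g,g\ra\to2\Phi(h^1)+2\Phi(h^2)+\big(1-\|h^1\|^2-\|h^2\|^2\big),
\]
and the last bracket is nonnegative. Hence $\Re\la E''(W_1+W_2)g,g\ra\ge c\|g\|^2-C|a|^2$ for small $\eps$. Taylor's formula and \eqref{energy2} give the last claim.
\end{proof}

\begin{lemma}\label{avg}
Fix $C_0$. Suppose that $\|g\|\le C_0\eps$ and $\eps\le\eps_0$ on an interval of $\sigma$-length $\Sigma$. Then each of the functions
\[
\log\lambda_1,\qquad\log\lambda_2,\qquad\theta_1-\theta_2-d(d-2)\sigma
\]
varies by at most $o(1)(1+\Sigma)$ on this interval, where $o(1)\to0$ as $\eps_0\to0$.
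\end{lemma}

\begin{proof}
We have $n_j\lesssim\eps^2$, which settles $\theta_2$ and $\lambda_2$. For $j=1$, the second term on the right of \eqref{pair} equals $\eps^2\Re\la iV_W(\eps\cdot)W,Z\ra$, and $V_W(0)=d(d-2)$. Take $Z=W$ and $Z=i\Lambda W$, and divide by $\eps^2$. We get
\[
\Big|\frac{d\theta_1}{d\sigma}-d(d-2)\Big|+\Big|\frac{d\log\lambda_1}{d\sigma}\Big|\lesssim o(1)+\frac{\ell_1}\eps .
\]
Fix $L$ and consider a time interval $[t_0,t_0+L\lambda_1(t_0)^2]$. On it the scales are constant up to factors $1+o(1)$. Rescale it to $[0,L]$ and let $\eps_0\to0$. By \eqref{pair}, along subsequences $g^1/\eps$ converges weakly at each time to a solution $h$ of $\partial_sh=\cA h$. This solution satisfies \eqref{orth} and $\|h\|\le C_0$ on $[0,L]$.

Its components $a^\pm$ are therefore $O(e^{-e_0s}+e^{-e_0(L-s)})$, and the rest lies in $X$. By \eqref{rage}, the mean of $\ell_1/\eps$ over such an interval is arbitrarily small if $L$ is large and then $\eps_0$ is small. Divide the given interval into intervals of this kind. The leftover piece has $\sigma$-length $O(L\eps_0^2)$.
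\end{proof}

\subsection{Proof of Theorem \ref{T2}(b).}
Let $u$ be a slow pure two-bubble. Then $E(u)=2E(W)$. For large $t$ we may use the modulated parameters, since this changes $\theta_j$ and $\log\lambda_j$ by $o(1)$. By \eqref{ode}, $(\lambda_2^2)'\to0$, so $\sigma\to\infty$. Slowness gives, for $\sigma,\sigma'\ge\sigma_0\gg1$,
\[
\eps(\sigma')\lesssim e^{e_0|\sigma-\sigma'|/4}\eps(\sigma).
\]
Let $\bar a(\sigma)=\sup_{\sigma'\ge\sigma_0}e^{-e_0|\sigma-\sigma'|/2}|a(\sigma')|$. The right side of \eqref{ode} is $o(1)(\eps+|a|)$. Integrate the equation for $a_j^+$ from infinity and the one for $a_j^-$ from $\sigma_0$. Since $dt/\lambda_j^2\ge d\sigma$, we obtain for large $\sigma_0$
\[
\bar a(\sigma)\le Ce^{-e_0(\sigma-\sigma_0)/2}+\tfrac12\big(\eps(\sigma)+\bar a(\sigma)\big).
\]
Thus $|a|=O(\eps)$, and so $\|g\|=O(\eps)$. Lemma \ref{avg} now gives the result.\qed

\subsection{Proof of Theorem \ref{T2}(a).}
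We start from two very well separated bubbles, use Theorem \ref{T1} to show that their scales must approach each other, and then reverse time. The unstable modes are handled by a topological argument, as in \cite{J}.

Fix $\eps_0$ small compared with $\delta(d,2\|\nabla W\|_2)$. For $0<\eta\ll\eps_0$ and $z\in[-2,2]^2$, take the data
\[
W_{0,\eta}+W+\eta\big(z_1\cY^+_{0,\eta}+z_2\cY^+\big).
\]
By \eqref{energy2} and $\Phi(\cY^+)=0$, the energy is less than $2E(W)$. At $t=0$ we have $\eps=\eta+o(\eta)$, $a_j^+=\eta z_j+o(\eta)$ and $a_j^-=o(\eta)$. Define $\tilde\eps$ by
\[
\frac{d\tilde\eps}{d\sigma}=\frac{e_0}4(\eps-\tilde\eps),\qquad\tilde\eps(0)=\eps(0).
\]
Let $T_z$ be the first time at which $\eps\ge\eps_0$ or $\max_j|a_j^+|\ge\tilde\eps$.

\noindent{\bf Step 1: Bounds before $T_z$.} Assume that $\frac12\le\eps/\tilde\eps\le2$ and $|a_j^-|\le\tilde\eps$ up to some time. Then $\|g\|\le C_0\eps$ by Lemma \ref{mod}, with $C_0=C_0(d)$. Since $\tilde\eps$ is an exponential average of the past values of $\eps$, Lemma \ref{avg} shows that $\eps/\tilde\eps$ is close to $1$. Also $|d\tilde\eps/d\sigma|\le e_0\tilde\eps/4$. So by \eqref{ode}, $|a_j^-|/\tilde\eps$ is strictly decreasing whenever it equals $1$. By continuity these bounds hold up to $T_z$.

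On bounded $\sigma$-intervals the scales stay in a compact subset of $(0,\infty)$, so Lemma \ref{stab} applies there.

\noindent{\bf Step 2: The exit occurs.} Otherwise the bounds hold on $[0,T_+)$, and $\sigma\to\infty$. If $T_+<\infty$, then $\lambda_2\to0$ because $\lambda_2^2$ is Lipschitz, and hence $\|\nabla u_+\|_2\lesssim\eps_0$. So whether or not $T_+$ is finite, \eqref{close} holds and $\lim E(u_L(t))\ge0$. Theorem \ref{T1} applies, and the $L^p$ norm shows that $J=2$. Now \eqref{en} gives $E(u)\ge2E(W)$, which is false.

\noindent{\bf Step 3: Choice of $z$.} Suppose that $\eps(T_z)<\eps_0$ for all $z$. By \eqref{ode}, $|a_j^+|/\tilde\eps$ is strictly increasing whenever it equals $1$. So $T_z$ is continuous in $z$, and $z\mapsto(a_1^+,a_2^+)(T_z)$ maps the square continuously into $\R^2\setminus0$. On the boundary $T_z=0$, and the map has degree one. This is impossible. Hence $\eps(T_z)=\eps_0$ for some $z$.

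\noindent{\bf Step 4: The limit.} Replace this solution by $\bar u(T_z-t)$, and rescale it so that $\lambda_2(0)=1$. It satisfies $\eps(0)=\eps_0$, $\eps\le\eps_0$ and $\|g\|\le C_0\eps$ on an interval whose $\sigma$-length tends to infinity as $\eta\to0$, by Lemma \ref{avg}.

The functions $\theta_j$ and $\log\lambda_j$ are uniformly Lipschitz in $\sigma$. Along a sequence $\eta\to0$, the parameters converge locally uniformly, and $g$ converges weakly at each time. By Lemma \ref{stab}, the limit is a solution $u$ with the same bounds and orthogonality conditions for all $\sigma\ge0$.

As in Step 2, Theorem \ref{T1} applies to $u$. If $\eps(t_n)\to\eps_*>0$ along some $t_n\to T_+$, a weak limit at scale $\lambda_2(t_n)$ would lie within $C_0\eps_*$ of a sum of two bubbles with ratio $\eps_*$. This contradicts Lemma \ref{weak}. So $\eps\to0$ and $\|g\|\to0$.

If $T_+$ were finite, we would have $u(t)\rightharpoonup0$ as $t\to T_+$, and \eqref{flux} would give $u\equiv0$. Thus $u$ is a pure two-bubble. It is slow by Lemma \ref{avg}.\qed

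\appendix

\section{Absence of embedded eigenvalues}\label{SA}

We prove Proposition \ref{emb}. The diagonalization of $L_\pm$ on the sphere is the one used for nondegeneracy in \cite{LLTX1}. The count of sign changes is a discrete version of the Lyapunov function for cyclic feedback systems \cite{MS}. For recent results on embedded eigenvalues for NLS, see \cite{Ki}.

We may assume that $a,b$ are real and that $\omega>0$. The equations give $a,b\in\dot H^1\cap\dot H^{-1}\subset L^2$, and then $a,b\in H^\infty$.

\noindent{\bf Step 1: Passage to the sphere.} Under stereographic projection, $\Omega:=2/(1+r^2)=1-\xi$, where $\xi$ is the last coordinate on $\mathbb S^d$. The conformal covariance of $\Delta$ and of the kernel $|x-y|^{-4}$ gives
\[
L_\pm(\Omega^{\frac{d-2}2}f)=\Omega^{\frac{d+2}2}H_\pm f .
\]
By the Funk--Hecke formula, $H_\pm$ acts on spherical harmonics of degree $n$ as multiplication by
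\[
\mu_n^-=n(n+d-1),\qquad\mu_n^+=\mu_n^--\frac{d(d-2)}2\,\frac{\Gamma(n+2)\Gamma(d-2)}{\Gamma(n+d-2)} .
\]
Thus $\mu_0^-=\mu_1^+=0$, while $\mu_n^->0$ for $n\ge1$ and $\mu_n^+>0$ for $n\ge2$. Writing $(a,b)=\Omega^{(d-2)/2}(\tilde a,\tilde b)$, we have
\begin{equation}\label{sph}
\Omega^2H_+\tilde a=\omega\tilde b,\qquad\Omega^2H_-\tilde b=\omega\tilde a .
\end{equation}

\noindent{\bf Step 2: $\tilde a$ and $\tilde b$ are smooth on $\mathbb S^d$.} The functions $u_\pm=a\pm b$ solve
\[
(-\Delta-V_W\mp\omega)u_\pm=2I(Wa)W=\Omega^{\frac{d+2}2}\mathcal K\tilde a .
\]
Here $\mathcal K$ is a multiple of convolution on $\mathbb S^d$ with the inverse fourth power of the chordal distance. If the right side of such an equation is $O(r^{-k})$ with $k>\frac{d+1}2$, a radial $L^2$ solution is $O(r^{1-k})$. This follows from variation of constants at infinity for $r^{(d-1)/2}u_\pm$. Since $I(Wa)W=O(r^{-d-2})$, we get $\tilde a,\tilde b=O(r^{-3})$.

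Suppose that $\tilde a$ is a polynomial in $\Omega$ plus $O(r^{-k})$. The same is then true of $\mathcal K\tilde a$. Indeed $\mathcal K$ preserves polynomials, and for the remainder one expands the kernel by Taylor's formula at the pole.

The operator $\Delta+V_W$ maps $\Omega^s$ into the span of $\Omega^{s+1}$ and $\Omega^{s+2}$. So the polynomial part of the source can be solved away to any order, and the remainder contributes $O(r^{-d-1-k})$ to $u_\pm$. Thus $\tilde a$ and $\tilde b$ are polynomials in $\Omega$ plus $O(r^{-k-3})$.

By induction they have expansions to all orders. Since $a,b\in H^\infty$, interpolation shows that these expansions can be differentiated. Hence $\tilde a,\tilde b\in C^\infty(\mathbb S^d)$.

\noindent{\bf Step 3: A cyclic recursion.} Let $C_n(\xi)$ be the zonal harmonic of degree $n$ with $C_n(1)=1$, and put $f_n=\int_{\mathbb S^d}fC_n$. Recall that
\[
\xi C_n=\alpha_nC_{n+1}+\gamma_nC_{n-1},\qquad\gamma_n=\frac n{2n+d-1},\quad\alpha_n=1-\gamma_n .
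\]
Set
\[
y^1=H_+\tilde a,\quad y^2=-\Omega y^1,\quad y^3=H_-\tilde b,\quad y^4=-\Omega y^3,\quad y^5=y^1,\qquad z_n^i=y_n^i-y_{n+1}^i .
\]
Then $(-\Omega y^i)_n=\gamma_nz^i_{n-1}-\alpha_nz^i_n$, and \eqref{sph} becomes
\begin{equation}\label{rec}
\gamma_nz^i_{n-1}=\alpha_nz^i_n+c^i_ny_n^{i+1},\qquad y^i_{n-1}=y^i_n+z^i_{n-1},
\end{equation}
with $c_n^1=c_n^3=1$, $c_n^2=\omega/\mu_n^-$ and $c_n^4=\omega/\mu_n^+$. This holds for $n\ge2$, and also for $n=1$ when $i\le3$. In addition,
\begin{equation}\label{bc}
y_1^1=0,\qquad y_0^3=0,\qquad z_0^1+y_0^2=0 .
\end{equation}

Let $\mathbf x_n=(y_n^1,z_n^1,\dots,y_n^4,z_n^4)\in\R^8$. The recursion is invertible for $n\ge2$. So if $\mathbf x_n=0$ for one $n\ge1$, then this holds for all $n\ge1$. In that case $H_-\tilde b=0$, and \eqref{sph} gives $\tilde a=\tilde b=0$. Assume from now on that $\mathbf x_n\ne0$.

\noindent{\bf Step 4: Sign changes.} For $\mathbf x\in\R^8$, let $\mathcal N(\mathbf x)$ be the largest number of cyclic sign changes obtained by assigning signs to the zero entries. This number is even, and it is the upper limit of the number of cyclic sign changes over nearby vectors without zero entries.

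Call a \emph{move} the replacement of one entry by a combination, with positive coefficients, of itself and the next entry. If the entries are nonzero before and after, the new entry keeps its sign or takes the sign of its neighbor, so no sign change is created. A move is a homeomorphism, and therefore it never increases $\mathcal N$.

By \eqref{rec}, $\mathbf x_{n-1}$ is obtained from $\mathbf x_n$ by eight moves when $n\ge2$. Starting from $\mathbf x_1$, update $z^1,z^2,z^3$ and then $y^2,y^3$ by \eqref{rec}, and finally add $y^2_0$ to $z_0^1$. By \eqref{bc}, the resulting vector has three zero entries. So it has $\mathcal N\ge3$, hence $\mathcal N\ge4$. Therefore
\[
\mathcal N(\mathbf x_n)\ge4\qquad\text{for all }n\ge1 .
\]

\noindent{\bf Step 5: Conclusion.} Put $\nu_n=(4\omega/n^2)^{1/4}$. Multiply each block of four entries of $\mathbf x_n$ by $(1,\nu_n^{-1},2\nu_n^{-2},2\nu_n^{-3})$, which does not change $\mathcal N$. Then \eqref{rec} takes the form
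\[
\mathbf x_{n-1}=\big(1+\nu_n\mathsf S+O(1/n)\big)\mathbf x_n,\qquad(\mathsf S\mathbf x)_i=\mathbf x_{i+1}\quad(i\bmod8).
\]
Let $\mathsf E$ be the span of the vectors $(1)_i$, $(\cos\frac{\pi i}4)_i$ and $(\sin\frac{\pi i}4)_i$, and let $\Pi$ be the orthogonal projection onto $\mathsf E^\perp$. The shift $\mathsf S$ is orthogonal and commutes with $\Pi$. Its eigenvalues on $\mathsf E^\perp$ have nonpositive real part, so $1+\nu_n\mathsf S$ has norm $1+O(1/n)$ there.

A nonzero trigonometric polynomial of degree at most one cannot alternate weakly in sign at four points of the circle. Hence the closed cone $\{\mathcal N\ge4\}$ meets $\mathsf E$ only at $0$, and $|\mathbf x_n|\lesssim|\Pi\mathbf x_n|$ by Step 4. It follows that
\[
|\Pi\mathbf x_{n-1}|\le(1+C/n)|\Pi\mathbf x_n| ,
\]
so $|\mathbf x_n|\gtrsim n^{-C}$. But by Step 2, $\mathbf x_n$ decays faster than every power of $n$. This contradiction proves Proposition \ref{emb}.\qed

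\end{document}
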